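# Hopf algebraic homogeneous spaces without residual finiteness: the Abe–Kanno correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skryabin's version of the Abe–Kanno theorem concerns residually finite-dimensional Hopf algebras with an artinian classical quotient ring. We establish the correspondence under weaker assumptions. It holds, in particular, for every Hopf algebra which is an Ore domain and for every noetherian Hopf algebra of finite Gelfand–Kirillov dimension. The proof rests on a minimax theorem for matrices of homomorphisms between modules of finite length.

## Introduction

A closed subgroup $K$ of a connected algebraic group $G$ is determined by the field of rational functions on $K\backslash G$. Abe and Kanno [1] characterized the subfields of $k(G)$ that arise in this way. For a Hopf algebra $H$ over a field $k$ the role of subgroups is played, following Takeuchi [17], by the left $H$-module factor coalgebras $H/I$, where $I$ is a coideal left ideal. Skryabin [13, Th. 0.1] put them in bijection with subalgebras of a ring of fractions under two assumptions:

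- (A1) the ideals of finite codimension in $H$ have zero intersection,
- (A2) $H$ has an artinian classical quotient ring $Q$.

His subalgebras are the artinian subalgebras of $Q$ stable under the left action of the finite dual $H^\circ$. By [13, Prop. 3.6] "artinian" may be replaced here by "dominion". A subalgebra $A\subset Q$ is a *dominion subalgebra* if it contains every $q\in Q$ with $1\otimes q=q\otimes1$ in $Q\otimes_AQ$.

Assumption (A1) is used both in the statement and in the proof of that theorem. It fails for some noetherian Hopf algebras of Gelfand–Kirillov dimension 2, and there are Ore domains with $H^\circ=k$ (section 6). We therefore express invariance by the coaction. Call a subalgebra $A\subset Q$ *invariant* if, for $x_i,y_i\in H$,
$$\sum x_i\otimes_Ay_i=0\quad\Longrightarrow\quad\sum\,(x_{i(1)}\otimes_Ay_{i(1)})\otimes x_{i(2)}y_{i(2)}=0\ \text{ in }(Q\otimes_AQ)\otimes H.$$
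Geometrically, the equivalence relation defined by $A$ is preserved by right translations. Under (A1) a dominion subalgebra is invariant if and only if it is $H^\circ$-stable (Proposition 6.1).

An algebra $H$ is *amenable* (see [3], [6]) if for each finite-dimensional subspace $F\subset H$ and each $\delta>0$ there is a nonzero finite-dimensional subspace $V\subset H$ with $\dim FV\le(1+\delta)\dim V$. Algebras of finite Gelfand–Kirillov dimension, and more generally of subexponential growth, are amenable.

**Theorem 0.1.** *Let $H$ be a Hopf algebra satisfying* (A2) *and at least one of the following conditions:*

- (B1) *$H$ is amenable,*
- (B2) *all simple factor rings of $Q$ are skew fields,*
- (B3) *the simple $H$-comodules have bounded dimensions,*
- (B4) *the algebra $H$ embeds in a direct product of algebras $B$ for which $H\otimes B$ has an artinian classical quotient ring.*

*Then the left $H$-module factor coalgebras of $H$ are in a canonical bijection with the invariant dominion subalgebras of $Q$. Each such subalgebra is semiprimary, and $Q$ is projective over it on both sides. In case* (B2) *it is artinian.*

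Condition (A1) is the special case of (B4) in which all the algebras $B$ are finite-dimensional, and our bijection is then Skryabin's. Another possible choice in (B4) is $B=H$.

**Corollary 0.2.** *The conclusion of Theorem 0.1 holds for every noetherian Hopf algebra of finite Gelfand–Kirillov dimension. It also holds for every Hopf algebra which is an Ore domain, and then the subalgebras in question are the invariant skew subfields of $Q$ containing $k$.*

Two points remain unsettled. We do not know whether (A2) alone gives the bijection. Outside (A1) and (B2) we do not prove that the subalgebras are artinian.

Our starting point is [13, Lemma 5.6], an extension of Sweedler's theorem on corings over skew fields [16]. That lemma gives a short proof when certain free $Q$-modules have bases inside prescribed comodules. Skryabin noted that such bases exist if $H$ is pointed, or if (B2) holds and $k$ is large enough. We show that it suffices to find such a basis for a direct sum of several copies of the module. This weaker property can be verified by counting lengths.

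Section 1 describes the correspondence, and sections 2–4 prove that it is bijective. Section 5 extends two applications from [13]. Section 6 compares our setting with that of [13].

## 1. The maps in the correspondence

Except in section 2, $H$ is a Hopf algebra satisfying (A2). Its antipode $S$ is bijective by [11, Th. A]. Modules and comodules are right ones unless stated otherwise, and $\ell$ denotes the length of a module. This section adapts the first bijection of [13] to the absence of (A1).

The formula $\theta(x\otimes y)=\sum x_{(1)}\otimes x_{(2)}y$ defines bijective transformations of $H\otimes H$ and of $H\otimes Q$. Put
$$\psi(x)=\theta^{-1}(x\otimes1)=\sum x_{(1)}\otimes S(x_{(2)}).$$
The bimodule $Q\otimes Q$ is a $Q$-coring with comultiplication $x\otimes y\mapsto(x\otimes1)\otimes_Q(1\otimes y)$ and counit $x\otimes y\mapsto xy$. The antipode axioms give
$$\psi(hx)=\sum h_{(1)}\psi(x)S(h_{(2)}),\quad \Delta\psi(x)=\sum\psi(x_{(1)})\otimes_Q\psi(x_{(2)}),\quad \varepsilon\psi(x)=\varepsilon(x).\tag{1.1}$$
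For a left ideal $I$ of $H$ put $C=H/I$ and $\mathcal C_I=(Q\otimes Q)/Q\psi(I)Q$. Let $\bar x$ be the image of $x\in H$ in $C$, and let $g$ be the image of $1\otimes1$ in $\mathcal C_I$.

**Lemma 1.1.** *The map $\bar x\otimes q\mapsto\psi(x)q$ identifies $C\otimes Q$, with the diagonal left action of $H$, with an $(H,Q)$-subbimodule of $\mathcal C_I$. Here $hg=\sum\bar h_{(1)}\otimes h_{(2)}$ for $h\in H$. Moreover, $\mathcal C_I\cong Q\otimes_H(C\otimes Q)$, and $\mathcal C_I$ is a flat left $Q$-module.*

*Proof.* The map $\theta$ induces an isomorphism of $H$-bimodules $(H\otimes H)/\psi(I)H\cong C\otimes H$. Tensoring with $Q$ on both sides gives $\mathcal C_I\cong Q\otimes_H(C\otimes Q)$.

Since $S$ is bijective, the map $h\otimes c\mapsto\sum h_{(1)}c\otimes h_{(2)}$ is bijective, so $C\otimes H$ is a free left $H$-module. Now $C\otimes Q$ is the directed union of the modules $(C\otimes H)s^{-1}$, where $s$ runs over the nonzerodivisors of $H$. It is therefore flat as a left $H$-module. Hence it embeds in $Q\otimes_H(C\otimes Q)$, and the latter module is flat over $Q$. ∎

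If $I$ is also a coideal, then $\mathcal C_I$ is a factor coring by (1.1), and $g$ is grouplike. Put
$$A_I=\{a\in Q\mid ag=ga\}.$$
There is a surjection
$$Q\otimes_{A_I}Q\to\mathcal C_I,\qquad x\otimes y\mapsto xgy,\tag{1.2}$$
and its existence shows that $A_I$ is a dominion subalgebra.

For a subalgebra $A\subset Q$ let $\mathcal R_A$ be the kernel of $H\otimes H\to Q\otimes_AQ$, and put $I_A=\psi^{-1}(\mathcal R_A)$. Invariance of $A$ means that $\mathcal R_A$ is a subcomodule of $H\otimes H$ for the diagonal coaction.

**Proposition 1.2.** *If $A$ is an invariant dominion subalgebra, then $I=I_A$ is a coideal left ideal and $A_I=A$.*

*Proof.* The map $\theta$ is right $H$-linear and takes the diagonal coaction to $\mathrm{id}\otimes\Delta$. The fundamental theorem on Hopf modules [15, Th. 4.1.1] gives $\theta(\mathcal R_A)=I\otimes H$, that is, $\mathcal R_A=\psi(I)H$. By (1.1), $I$ is a left ideal and $\varepsilon(I)=0$. Clearing denominators shows that the kernel of $Q\otimes Q\to Q\otimes_AQ$ is $Q\mathcal R_AQ$. Thus $\mathcal C_I=Q\otimes_AQ$, which is a factor coring.

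By Lemma 1.1 both maps
$$C\otimes C\to C\otimes\mathcal C_I\cong(C\otimes Q)\otimes_Q\mathcal C_I\to\mathcal C_I\otimes_Q\mathcal C_I$$
are injective. For $x\in I$ their composite annihilates $\sum\bar x_{(1)}\otimes\bar x_{(2)}$, again by (1.1). So $I$ is a coideal. Finally, $A_I=A$ because $A$ is a dominion subalgebra. ∎

The main difficulty is the injectivity of (1.2). To state the property that we use for it, regard the elements of $H^m$ as columns, with $\Delta$ and $\varepsilon$ applied to each coordinate. Call a finite-dimensional subcomodule $U\subset H^m$ *generating* if $\varepsilon(U)=k^m$. Since
$$\varepsilon(u)=\sum u_{(0)}S(u_{(1)})=\sum S^{-1}(u_{(1)})u_{(0)},$$
we then have $UH=HU=H^m$. In particular,
$$VH=HV=H\quad\text{for each nonzero right coideal }V\subset H.\tag{1.3}$$
Denote by $U^{p\times q}$ the space of $p\times q$ arrays of elements of $U$. These are $pm\times q$ matrices over $H$. Consider the following property:

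- (T) for each generating subcomodule $U\subset H^m$ there is $d>0$ such that $U^{d\times dm}$ contains a matrix invertible over $Q$.

**Theorem 1.3.** (i) *Each of the conditions* (B1)–(B4) *implies* (T).

(ii) *If* (T) *holds, then* (1.2) *is bijective for each coideal left ideal $I$. The maps $I\mapsto A_I$ and $A\mapsto I_A$ are then mutually inverse, inclusion preserving bijections between the coideal left ideals of $H$ and the invariant dominion subalgebras of $Q$.*

Part (i) is proved in section 3 and part (ii) in section 4.

## 2. Matrices over a space of module homomorphisms

In this section $k$ is infinite, $M$ and $N$ are modules of finite length over a $k$-algebra $R$, and $\mathcal U\subset\operatorname{Hom}_R(M,N)$ is a $k$-subspace. Put $\operatorname{rk}X=\ell(\operatorname{Im}X)$ for a homomorphism $X$. A matrix $X\in M_d(\mathcal U)$ defines a map $M^d\to N^d$.

For $R=k$ the results below belong to the theory of noncommutative rank [7], and Lemma 2.2 is the regularity lemma of Ivanyos, Qiao and Subrahmanyam [9]. Concavity of ranks was used in this subject by Derksen and Makam [5]. We need proofs valid over any $R$.

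For $X,Y:M\to N$ let $T_n(X,Y)$ be the map $M\otimes k[z]_{<n}\to N\otimes k[z]_{\le n}$ given by $X+zY$, where the subscripts restrict the degree. For distinct $t_0,\dots,t_n\in k$ we have
$$n\operatorname{rk}X\le\operatorname{rk}T_n(X,Y)\le\sum_{i=0}^n\operatorname{rk}(X+t_iY).\tag{2.1}$$
The first inequality follows from block triangularity. The second follows by evaluation at $t_0,\dots,t_n$.

**Lemma 2.1.** *Given finitely many homomorphisms between modules of finite length, each depending linearly on a vector $\xi$, there is a value of $\xi$ at which all their ranks are maximal.*

*Proof.* Taking $n=\operatorname{rk}X$ in (2.1), we see that $\operatorname{rk}(X+tY)<n$ for at most $n$ values of $t$. Suppose that $\xi$ maximizes some of the ranks and $\eta$ maximizes another. Then $\xi+t\eta=t(\eta+t^{-1}\xi)$ maximizes all of these for all but finitely many $t\ne0$. Now use induction. ∎

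**Lemma 2.2.** *The number $r_d=\max\{\operatorname{rk}X\mid X\in M_d(\mathcal U)\}$ is divisible by $d$.*

*Proof.* Consider the vector space of arrays $\xi=(u_{ij})_{i,j\in\mathbb Z}$ with entries in $\mathcal U$ such that $u_{i+d,j+d}=u_{ij}$, and $u_{ij}=0$ unless $0\le i-j<d$. For a finite set $\Lambda\subset\mathbb Z$ the columns indexed by $\Lambda$ define a map $\xi_\Lambda:M^\Lambda\to N^{(\mathbb Z)}$. Its image is the sum of the images of these columns, so
$$\operatorname{rk}\xi_{\Lambda\cup\Lambda'}+\operatorname{rk}\xi_{\Lambda\cap\Lambda'}\le\operatorname{rk}\xi_\Lambda+\operatorname{rk}\xi_{\Lambda'}.$$
Put $f(n)=\max_\xi\operatorname{rk}\xi_\Lambda$, where $\Lambda$ is an interval of $n$ integers. The choice of interval is immaterial, since the space of arrays is stable under the simultaneous shift of both indices by 1.

By Lemma 2.1 one array attains the maximum for both $[1,n+1]$ and $[2,n]$. Hence $f(n+1)+f(n-1)\le2f(n)$. The differences $f(n+1)-f(n)$ thus form a nonincreasing sequence of nonnegative integers, and $f(n)/n$ tends to an integer.

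For $\Lambda=[1,nd]$ we have $\xi_\Lambda=T_n(X_0,X_1)$, where $X_0\in M_d(\mathcal U)$ is lower triangular and $X_1\in M_d(\mathcal U)$ is strictly upper triangular. All such pairs occur, so $X_0+X_1$ is arbitrary. The substitution $z\mapsto z+1$ shows that $T_n(X_0,X_1)$ and $T_n(X_0+X_1,X_1)$ have equal ranks. Now (2.1) gives
$$nr_d\le f(nd)\le(n+1)r_d.$$
The limit of $f(n)/n$ is therefore $r_d/d$. ∎

**Proposition 2.3.** *There exist $d>0$, a matrix $X\in M_d(\mathcal U)$ and a submodule $L\subset M$ such that $\operatorname{Ker}X\subset L^d$ and $X(L^d)=(\mathcal UL)^d$.*

*Proof.* The integers $r_d/d$ are bounded by $\ell(M)$, so they have a maximum $r$. Call $X\in M_d(\mathcal U)$ *optimal* if $\operatorname{rk}X=rd$.

Let $X,X'$ be optimal, and let $Y$ be any matrix over $\mathcal U$ of suitable size. For $Z=\begin{pmatrix}X&Y\\0&X'\end{pmatrix}$ there is an exact sequence
$$0\to\operatorname{Ker}X\to\operatorname{Ker}Z\to\operatorname{Ker}X'.$$
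Maximality of $r$ forces $Z$ to be optimal and the last map to be surjective.

Let $L$ be the submodule generated by the coordinates of all vectors in the kernels of all optimal matrices. Fix an optimal $X\in M_d(\mathcal U)$. Then $\operatorname{Ker}X\subset L^d$. Since direct sums of optimal matrices are optimal, each $w\in(\mathcal UL)^d$ can be written as $-Yv'$, with $X'$ optimal and $v'\in\operatorname{Ker}X'$. Lift $v'$ to $(v,v')\in\operatorname{Ker}Z$. Then $v\in L^d$ and $Xv=w$. ∎

## 3. Invertible matrices in generating subcomodules

In Propositions 3.1–3.4 the field $k$ is infinite and $U\subset H^m$ is a generating subcomodule. Finite fields are treated at the end of the section.

Apply Proposition 2.3 with $R=Q$, $M=N=Q^m$ and $\mathcal U=U^{1\times m}$. Let $L$ be the right ideal of $Q$ generated by the coordinates of the resulting submodule. We get $X\in U^{d\times dm}$ with
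$$\operatorname{Ker}X\subset L^{dm},\qquad X(L^{dm})=(UL)^d.\tag{3.1}$$
The kernel has length $d\,(m\ell(L)-\ell(UL))$. So $X$ is invertible as soon as
$$\ell(UL)\ge m\,\ell(L)\quad\text{for all right ideals $L$ of }Q.\tag{3.2}$$

The next proof finds a coideal inside an extremal almost invariant subspace. For cocommutative Hopf algebras a related result is Bartholdi's rounding theorem [3]. A comparison of dimensions with module ranks through a map similar to $\theta$ occurs in Zhao and Zhou [18, Th. 3.2].

**Proposition 3.1.** *Condition* (B1) *implies* (T).

*Proof.* Fix $p>0$ and put $q=pm+1$. Apply amenability to the span of the coordinates of $U$. This gives a finite-dimensional subspace $V_1\subset H$ with $p\dim UV_1<q\dim V_1$. Choose a finite-dimensional right coideal $V_0\supset V_1$.

Apply Proposition 2.3 with $R=k$ to the maps $V_0^q\to(UV_0)^p$ given by $U^{p\times q}$, and pass to coordinates as above. We obtain $X\in U^{pd\times qd}$ and a subspace $V\subset V_0$ such that the kernel $K$ of $X$ on $V_0^{qd}$ lies in $V^{qd}$, and $X(V^{qd})=(UV)^{pd}$. Thus
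$$\dim K=qd\dim V-pd\dim UV.$$
Also $K\ne0$, since $X$ cannot be injective on $V_1^{qd}$.

Let the matrix $\Delta(X)$ act on the $Q$-module $(V_0\otimes Q)^{qd}$ by left multiplication. The map $\theta$ restricts to an automorphism of $V_0\otimes Q$, and $\Delta(X)\circ\theta=\theta\circ(X\otimes1)$. The kernel of $\Delta(X)$ is therefore $\theta(K\otimes Q)$, of length $\ell(Q)\dim K$.

On the other hand, $\Delta(X)\in U^{pd\times qd}\otimes H$. It maps $(V\otimes Q)^{qd}$ into $(UV\otimes Q)^{pd}$, so its kernel on $(V\otimes Q)^{qd}$ already has length at least $\ell(Q)\dim K$. Hence
$$\theta(K\otimes Q)\subset(V\otimes Q)^{qd}.$$
A nonzero coordinate $x$ of a vector in $K$ thus satisfies $\Delta(x)\in V\otimes H$. So $V$ contains a nonzero right coideal, and $VQ=Q$ by (1.3).

It follows that $X(Q^{qd})\supset(UVQ)^{pd}=(Q^m)^{pd}$. For each right ideal $L$ of $Q$ we get a surjection $(Q/L)^{qd}\to(Q^m/UL)^{pd}$, whence
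$$p\,\ell(Q^m/UL)\le(pm+1)\,\ell(Q/L).$$
Letting $p\to\infty$ gives (3.2). ∎

**Proposition 3.2** (cf. [13, §5]). *Condition* (B2) *implies* (T).

*Proof.* For each simple factor ring $D$ of $Q$ the image of $U$ spans $D^m$. Hence some matrix in $U^{1\times m}$ is invertible over $D$. By Lemma 2.1 one matrix serves for all $D$, and it is then invertible over $Q$. ∎

In the next two proofs an extremal ratio of lengths is chosen, as in Skryabin's work on projectivity [12].

**Proposition 3.3.** *Condition* (B3) *implies* (T).

*Proof.* Fix a right ideal $L$ of $Q$. For a finite-dimensional comodule $W$ and a vector subspace $K\subset W$, let $\mu(W,K)$ be the length of the image of the map
$$W\otimes L\to(W/K)\otimes Q,\qquad w\otimes y\mapsto\sum\bar w_{(0)}\otimes w_{(1)}y.$$
If $W'\subset W$ is a subcomodule, then block triangularity gives
$$\mu(W,K)\ge\mu(W',K\cap W')+\mu\bigl(W/W',(K+W')/W'\bigr).\tag{3.3}$$
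For each finite-dimensional comodule $V$ we also have
$$\mu(V\otimes W,V\otimes K)=\mu(W,K)\dim V.\tag{3.4}$$
Indeed, the map for $(V\otimes W,V\otimes K)$ is the tensor product of $\mathrm{id}_V$ with the map for $(W,K)$, followed by the automorphism $v\otimes\bar w\otimes y\mapsto\sum v_{(0)}\otimes\bar w\otimes v_{(1)}y$.

By (B3) the ratio $\mu(W,K)/\dim(W/K)$ takes finitely many values for $W$ simple and $K\ne W$. Let $\lambda$ be the least value, and put
$$\nu(W,K)=\mu(W,K)-\lambda\dim(W/K).$$
Then $\nu$ also satisfies (3.3) and (3.4). By induction on the length of $W$, it is nonnegative on all pairs.

Choose a pair with $K\ne W$ and $\nu(W,K)=0$. Since $S$ is bijective, $V=W^*$ has a comodule structure for which the canonical element $z\in V\otimes W$ spans a trivial subcomodule. Note that $z\notin V\otimes K$. Now (3.3) and (3.4) give $\nu(kz,0)=0$, which says that $\lambda=\ell(L)$.

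For $W=U$ and $K=\operatorname{Ker}(\varepsilon:U\to k^m)$ the inequality $\nu(W,K)\ge0$ is (3.2). ∎

**Proposition 3.4.** *Condition* (B4) *implies* (T).

*Proof.* Take $X$ and $L$ as in (3.1), put $n=dm$, and suppose that $K=\operatorname{Ker}X\ne0$. Choose a simple $Q$-module $E$ for which the ratio of multiplicities $\gamma=[K:E]/[Q:E]$ is maximal. Then $\gamma>0$. Let $e\in Q$ be a primitive idempotent with $Ee\ne0$.

Let $\varphi:H\to B$ be one of the homomorphisms given by (B4), and let $P$ be the quotient ring of $H\otimes B$. Put
$$\alpha(h)=h\otimes1,\qquad\tau(h)=\sum h_{(1)}\otimes\varphi(h_{(2)}).$$
Each of these homomorphisms makes $H\otimes B$ a free $H$-module on both sides. So both extend to homomorphisms $Q\to P$, and the corresponding extension of scalars functors $\alpha_*,\tau_*$ are exact. We regard $Q\otimes B$ as a subring of $P$, and $Q$ as embedded by $\alpha$. We need two facts about a $Q$-module $M$ of finite length.

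(a) *If $f\in Q$ and $Mf=0$, then $(\alpha_*M)f=0$.* Put $\mathfrak a=QfQ$. For a nonzerodivisor $s\in H\otimes B$ we have $s\mathfrak aP\subset\mathfrak aP$, with equality by comparison of lengths. Hence $\mathfrak aP$ is an ideal of $P$. Thus $Pf\subset\mathfrak aP$, and (a) follows.

(b) *The map $M\otimes B\to\alpha_*M$ is injective.* By exactness we may assume that $M=fQ/fJ$, where $J$ is the Jacobson radical of $Q$ and $f$ is a primitive idempotent. Choose $0\ne x\in fQf$ with $xJf=0$. Then $M\cong xQ/xJ$ and $\alpha_*M\cong xP/xJP$. By (a) we have $xJPf=0$, so the kernel in question is annihilated by $f$. Being a $Q$-submodule of a direct sum of copies of $M$, it is zero.

The kernel of $\tau(X)$ on $P^n$ is $K'=\tau(K)P\cong\tau_*K$. Since $\tau(X)\in U^{d\times n}\otimes B$, it maps $(LP)^n$ into $(ULP)^d$. Put $K''=K'\cap(LP)^n$. By (3.1) and exactness of $\alpha_*$,
$$[K'':E']\ge[\alpha_*K:E']\quad\text{for each simple $P$-module }E'.$$
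Suppose that $E'e\ne0$. By (a), $E$ is the only simple $Q$-module whose image under $\alpha_*$ can have $E'$ as a composition factor. Since $\alpha_*Q\cong P\cong\tau_*Q$, the choice of $\gamma$ gives
$$[\alpha_*K:E']=\gamma\,[P:E']\ge[\tau_*K:E'].$$
So $K'/K''$ has no such composition factor, and $K'e\subset(LP)^n$.

Let $x$ be a nonzero coordinate of a vector in $K\cap H^n$. Using (b) for $M=Q/L$, we get
$$\tau(x)(Qe\otimes1)\subset LP\cap(Q\otimes B)=L\otimes B.$$
This holds for all $B$, and so $\Delta(x)(Qe\otimes1)\subset L\otimes H$. Thus $VQe\subset L$, where $V$ is the right coideal generated by $x$. By (1.3) we have $Qe\subset L$, whence $Q^me=UQe\subset UL$.

Now (3.1) shows that $e$ annihilates $\operatorname{Coker}X$. But $\operatorname{Coker}X$ and $K$ have the same composition factors, and $E$ is one of them. This is a contradiction. ∎

*Proof of Theorem 1.3*(i). It remains to treat a finite field $k$. By Small's theorem [14], if a ring $R$ has an artinian classical quotient ring, then so does $R[t]$. Hence the Hopf algebra $H\otimes k(t)$ over $k(t)$ satisfies (A2), and it inherits (B4). It plainly inherits (B1) and (B3). It also inherits (B2), which says that the factor rings by the minimal prime ideals are domains.

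Given a generating $U\subset H^m$, we may therefore clear denominators and find $X\in U^{d\times n}\otimes k[t]$, with $n=dm$, which is injective on $Q[t]^n$. Let $Z$ be its cokernel and $c$ its degree in $t$. For each $j$ the image of $Q[t]^n_{<j+c}$ in $Z$ has length at most $cn\,\ell(Q)$. So $Z$ has finite length over $Q$.

By the Chinese remainder theorem, $Z=Zf$ for some irreducible $f\in k[t]$. Then $X$ is surjective, hence bijective, on $(Q\otimes k[t]/(f))^n$. Represent $k[t]/(f)$ by $r\times r$ matrices over $k$, where $r=\deg f$. This turns $X$ into a matrix in $U^{dr\times drm}$ invertible over $Q$. ∎

## 4. Coaction invariants and bijectivity

Assume (T). Fix a coideal left ideal $I$, and write $C=H/I$, $\mathcal C=\mathcal C_I$, $A=A_I$.

Let $U\subset H$ be a finite-dimensional right coideal and $W$ its image in $C$. By Lemma 1.1, $Ug$ is a subcomodule of $W\otimes H$ which $\mathrm{id}\otimes\varepsilon$ maps onto $W$. It is therefore generating, and $UgQ=W\otimes Q$. The next lemma follows the argument of [13, Lemma 5.6].

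**Lemma 4.1.** *Let $W'\subset W$ be a right coideal of $C$, and put $M=(W/W')\otimes Q$. There are $d>0$ and $b_1,\dots,b_n\in U^d$, with $n=d\dim(W/W')$, such that the images of the $b_jg$ form a basis of $M^d$ over $Q$. For each $b\in U^d$ the coordinates of the image of $bg$ in this basis lie in $A$.*

*Proof.* The first assertion is (T) for the image of $Ug$ in $(W/W')\otimes H$.

By (1.1) and left flatness of $\mathcal C$, both $W'\otimes Q$ and $W\otimes Q$ are $\mathcal C$-subcomodules of $\mathcal C$. So there is an induced $Q$-linear coaction $\rho:M^d\to M^d\otimes_Q\mathcal C$. The image $y$ of any $bg$ satisfies $\rho(y)=y\otimes g$. Write $y=\sum y_ja_j$, where $y_j$ is the image of $b_jg$. Then
$$\sum y_j\otimes ga_j=\rho(y)=\sum y_j\otimes a_jg.$$
Since the $y_j$ form a basis, $ga_j=a_jg$ for each $j$. ∎

**Proposition 4.2.** *The map $Q\otimes_AQ\to\mathcal C$ is bijective, and $Q$ is a flat right $A$-module.*

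*Proof.* Take $W'=0$ in Lemma 4.1. Applying the counit of $\mathcal C$ to $bg=\sum b_jga_j$ gives $b=\sum b_ja_j$. So the $b_j$ generate the $A$-module $(UA)^d$. They form a basis, because the $b_jg$ are independent over $Q$. Hence $UA$ is a projective $A$-module, and the map
$$UA\otimes_AQ\to W\otimes Q,\qquad x\otimes q\mapsto xgq,$$
is bijective.

Pass to the union over all $U$. We find that $HA$ is flat over $A$, and that $HA\otimes_AQ\cong C\otimes Q$ as left $H$-modules. Since $H\subset HA\subset Q$, multiplication gives $Q\otimes_HHA\cong Q$. By Lemma 1.1,
$$Q\otimes_AQ\cong Q\otimes_H(HA\otimes_AQ)\cong Q\otimes_H(C\otimes Q)\cong\mathcal C.$$
Finally, $Q$ is the directed union of the flat $A$-modules $s^{-1}HA$, where $s$ runs over the nonzerodivisors of $H$. ∎

**Remark.** The same proof works for the subalgebra $A_0\subset A$ generated by all the coordinates $a_j$. These are entries of matrices $X^{-1}Y$, where the columns of $X$ and $Y$ lie in $(Ug)^d$. Thus $A$ is the smallest dominion subalgebra containing these matrix ratios. This extends the description by ratios $w^{-1}x$ given in [13, Lemma 13.1] for special factor coalgebras.

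*Proof of Theorem 1.3*(ii). By Proposition 4.2 and Lemma 1.1, $\mathcal R_A$ is the kernel of the colinear map $H\otimes H\to C\otimes H$ induced by $\theta$. Hence $A$ is invariant. That map sends $\psi(x)$ to $\bar x\otimes1$, so $I_A=I$. The other composite is the identity by Proposition 1.2. Both maps clearly preserve inclusions. ∎

*Proof of Theorem 0.1.* The bijection is given by Theorem 1.3. Dominion subrings of a semiprimary ring are semiprimary [10, Th. 7.19], and flat modules over a semiprimary ring are projective [4]. So each $A$ in the theorem is semiprimary, and $Q$ is a projective right $A$-module.

The Hopf algebra $H^{\rm op}$ satisfies the same hypothesis as $H$, since it is isomorphic to $H$ as an algebra and equal to $H$ as a coalgebra. Also, $A^{\rm op}$ is an invariant dominion subalgebra of $Q^{\rm op}$. This gives left projectivity.

Assume (B2). The radical $J_A$ of $A$ is nilpotent, so it lies in the radical of $Q$. Hence $Q\otimes_A(Ae/J_Ae)\cong Qe/QJ_Ae\ne0$ for each primitive idempotent $e\in A$. Thus $Q$ is a faithfully flat right $A$-module, and $A$ is left artinian. By symmetry it is right artinian. ∎

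*Proof of Corollary 0.2.* Let $H$ be noetherian of finite Gelfand–Kirillov dimension. Zhao and Zhou [18, Cor. 4.8] proved that all right affiliated primes of $H$ are minimal. Their result for $H^{\rm op,cop}$ gives the same on the left. A noetherian ring whose left and right affiliated primes are minimal has an artinian classical quotient ring [8, Ch. 12]. So $H$ satisfies (A2) and (B1).

An Ore domain satisfies (A2) and (B2). A dominion subalgebra of a skew field is closed under inverses. Conversely, a skew subfield $A$ is an $A$-module direct summand of $Q$, and hence a dominion subring. ∎

## 5. Simplicity of factor coalgebras and biideals

In this section $H$ satisfies the hypothesis of Theorem 0.1. Under (A1) the two results below are contained in [13, Ths. 9.1, 10.1].

**Theorem 5.1.** *Let $C$ be a left $H$-module factor coalgebra of $H$. A nonzero right coideal $D\subset C$ which is an $H$-submodule equals $C$.*

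*Proof.* In the notation of section 4, choose $U$ so that $W'=W\cap D\ne0$, and apply Lemma 4.1. Since $n<d\dim W$, the elements $b_jg$ do not generate $(W\otimes Q)^d$. So for some $b\in U^d$, with coordinates $a_j\in A$ as in that lemma, the vector $b-\sum b_ja_j$ is nonzero. A nonzero component $x$ of this vector satisfies $xg\in D\otimes Q$.

Clearing a left denominator of $x$, we see that
$$\{h\in H\mid hg\in D\otimes H\}\ne0.$$
This set is a left ideal and a right coideal, so it contains 1 by (1.3). Hence $\bar1\in D$ and $D=C$. ∎

**Theorem 5.2.** *Every biideal $I$ of $H$ satisfies $S(I)=I$.*

*Proof.* Put $C=H/I$, and consider the category of left-right Hopf modules over this bialgebra. By Theorem 5.1 the object $C$ is simple. Its endomorphism ring is $k$.

Let $C$ act on the first factor of $C\otimes H$ and coact diagonally. The elements
$$\eta(x)=\sum\overline{S^{-1}(x_{(2)})}\otimes x_{(1)},\qquad x\in H,$$
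are coaction invariants, and the map $c\otimes x\mapsto c\,\eta(x)$ is bijective. So $C\otimes H$ is a direct sum of copies of $C$, and each of its subobjects is $C\eta(I')$ for a subspace $I'\subset H$.

Write the subobject $C\otimes I$ in this form. Applying $\varepsilon\otimes\mathrm{id}$ gives $I'=I$. Applying $\mathrm{id}\otimes\varepsilon$ then gives $S^{-1}(I)\subset I$. The same argument for $H^{\rm op}$ gives $S(I)\subset I$. ∎

## 6. Comparison with the residually finite-dimensional case

The left action of $H^\circ$ on $H$ extends to $Q$ and makes it a module algebra (see [13, §1]).

**Proposition 6.1.** *Assume* (A1). *A dominion subalgebra $A\subset Q$ is invariant if and only if it is $H^\circ$-stable.*

*Proof.* Let $\mathcal I$ be the kernel of $Q\otimes Q\to Q\otimes_AQ$. The map $\delta(q)=1\otimes q-q\otimes1$ is $H^\circ$-linear. The bimodule $\mathcal I$ is generated by $\delta(A)$, and also by $\mathcal R_A$. Moreover, $A=\delta^{-1}(\mathcal I)$ and $\mathcal R_A=\mathcal I\cap(H\otimes H)$. So if one of $A$, $\mathcal I$, $\mathcal R_A$ is $H^\circ$-stable, then all three are. By (A1) the $H^\circ$-submodules of $H\otimes H$ are its subcomodules. ∎

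Together with [13, Prop. 3.6], this identifies [13, Th. 0.1] with a special case of Theorem 0.1. Without (A1), stability under $H^\circ$ is too weak a condition.

**Example 6.2.** Let $H$ be generated over $\mathbb C$ by $x,y$ and a central grouplike $z$, with
$$z^3=1,\quad xy-yx=1-z^2,\quad\Delta(x)=x\otimes1+z\otimes x,\quad\Delta(y)=y\otimes1+z\otimes y.$$
As an algebra, $H$ is the product of $\mathbb C[x,y]$ and two copies of the Weyl algebra. So Corollary 0.2 applies.

Every ideal of finite codimension contains $z-1$. Hence (A1) fails, and $H^\circ$ acts trivially on $\mathbb C[z]$. For a primitive idempotent $e\in\mathbb C[z]$ the artinian subalgebra $\mathbb C+\mathbb Ce$ is therefore $H^\circ$-stable. It is not a right coideal, while $A_I\cap H$ always is one by Lemma 1.1. Thus it corresponds to no factor coalgebra.

**Example 6.3.** The enveloping algebra of the Witt Lie algebra over $\mathbb C$ is a domain of subexponential growth, hence an Ore domain. Corollary 0.2 applies to it. Here $H^\circ=\mathbb C$, because the Lie algebra is simple and infinite-dimensional.

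**Question 6.4.** *Does* (A2) *alone imply* (T)?

By Theorem 1.3(ii), a positive answer would give the bijection for all Hopf algebras satisfying (A2). A counterexample must violate all four conditions (B1)–(B4). In particular, it would be a nonamenable Hopf algebra with an artinian classical quotient ring. We know no such algebra, and by Bartholdi's theorem [2] there is none among group algebras.

## References

1. E. Abe and T. Kanno, *Some remarks on algebraic groups*, Tohoku Math. J. **11** (1959) 376–384.
2. L. Bartholdi, *Amenability of groups is characterized by Myhill's theorem*, with an appendix by D. Kielak, arXiv:1605.09133.
3. L. Bartholdi, *Amenability of Lie, group and Hopf algebras*, arXiv:2609.10373.
4. H. Bass, *Finitistic dimension and a homological generalization of semiprimary rings*, Trans. Amer. Math. Soc. **95** (1960) 466–488.
5. H. Derksen and V. Makam, *On non-commutative rank and tensor rank*, arXiv:1606.06701.
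6. G. Elek, *The amenability of affine algebras*, J. Algebra **264** (2003) 469–478.
7. M. Fortin and C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. **52** (2004) B52f.
8. K.R. Goodearl and R.B. Warfield, *An Introduction to Noncommutative Noetherian Rings*, 2nd ed., Cambridge Univ. Press, 2004.
9. G. Ivanyos, Y. Qiao and K.V. Subrahmanyam, *Non-commutative Edmonds' problem and matrix semi-invariants*, arXiv:1508.00690.
10. A.H. Schofield, *Representation of Rings over Skew Fields*, Cambridge Univ. Press, 1985.
11. S. Skryabin, *New results on the bijectivity of antipode of a Hopf algebra*, J. Algebra **306** (2006) 622–633.
12. S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. **359** (2007) 2597–2623.
13. S. Skryabin, *Hopf algebraic homogeneous spaces interpreted rationally: the Abe-Kanno theorem*, arXiv:2607.01195.
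14. L.W. Small, *Orders in Artinian rings*, J. Algebra **4** (1966) 13–41.
15. M.E. Sweedler, *Hopf Algebras*, Benjamin, 1969.
16. M. Sweedler, *The predual theorem to the Jacobson-Bourbaki theorem*, Trans. Amer. Math. Soc. **213** (1975) 391–406.
17. M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra **60** (1979) 452–471.
18. W. Zhao and J. Zhou, *GK-homogeneity and minimal prime factors of noetherian Hopf algebras*, arXiv:2612.02956.
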